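\documentclass{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\cA}{{\cal A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wheel}{Wheel}
\DeclareMathOperator{\Th}{Theta}

\theoremstyle{plain}
   \newtheorem{thm}{Theorem}[section]
   \newtheorem{lem}[thm]{Lemma}
   \newtheorem{prop}[thm]{Proposition}
   \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
   \newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the cabling formula\\ for the 2-loop polynomial of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2-loop polynomial of a knot is determined by its $sl_3$ invariants.
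We observe that these invariants satisfy a six-term identity under cabling,
and that Ohtsuki's cabling formula for the 2-loop polynomial
is the first order Taylor expansion of this identity.
The formula for torus knots comes out of the same computation.
\end{abstract}

\bigskip

When the logarithm of the Kontsevich invariant of a knot
is sorted by the number of loops,
each part can be written in terms of rational functions.\footnote{\small
This is Rozansky's rationality conjecture \cite{Rozansky_2lp},
established in \cite{Kricker,GK}.
For the 1-loop part see also \cite{BG}.}
The part with one loop amounts to the Alexander polynomial,
and the numerator of the part with two loops is the 2-loop polynomial.
Ohtsuki \cite{Ohtsuki} determined its behavior under cabling,
and its value on torus knots.\footnote{\small
March\'e treated torus knots independently \cite{Marche1,Marche2},
and \cite{Ohtsuki} reports that his thesis
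also contains the cabling formula.}
The proof in \cite{Ohtsuki} starts from
Le's cabling formula for the Kontsevich invariant \cite{BLT}.
It applies the wheeling isomorphism, and then its inverse,
to series containing an exponential of struts,
and collects the gluings which produce two loops.
This is carried out for the trivial knot,
and then modified for an arbitrary knot.

In this paper, we prove the cabling formula (Theorem \ref{thm.cabling})
without wheeling and without gluing any diagrams.\footnote{\small
Two products of Alexander polynomials are missing from the formula
as printed in the arXiv version of \cite{Ohtsuki},
and it is false without them.
We prove the corrected formula; see Remark \ref{rem.factors}.}
The idea is to color the cable by a sum over a Weyl group orbit of $sl_3$,
rather than by an irreducible module.
Cabling merely dilates such an orbit.
Hence we get an identity with six terms on each side,
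however large the color is.
Its terms of order $0$ give the cabling formula for the Alexander polynomial,
and its terms of order $1$ give the one for the 2-loop polynomial.
Besides the loop expansion, which defines the 2-loop polynomial,
we use only the standard ribbon property of the Kontsevich invariant
and textbook representation theory.

Two of the steps are known, and we include their short proofs:
the Rosso--Jones formula \cite{RJ,Morton} (Proposition \ref{prop.RJ}),
and Rozansky's observation \cite{Rozansky_2lp}
that $sl_3$ detects the 2-loop polynomial (Section 2).
Our contribution is the argument of Section 3 which joins them.\footnote{\small
It has precedents for $sl_2$, which sees only a one-variable specialization
of the 2-loop polynomial.
The analogue of the six-term identity is a recursion found
in \cite{Hikami} for torus knots
and in the proof of \cite[Lemma 3.1]{RZ} for cables.
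Large color expansions for torus knots are computed in
\cite{Morton,Rozansky_hot},
and the passage from a recursion to the loop expansion
is studied in \cite{Garoufalidis}.}

In Section 1 we recall the 2-loop polynomial and the $sl_3$ invariant.
In Section 2 we relate them.
In Section 3 we prove the cabling formula.
In Section 4 we specialize it to torus knots.

\section{The 2-loop polynomial and the $sl_3$ invariant}

In this section, we fix notation,
state the facts about the Kontsevich invariant which we quote,
and recall the Rosso--Jones formula.
Knots are oriented and, unless a framing is specified, $0$-framed.

We write $Z^\sigma(K)$ for the Kontsevich invariant of $K$,
transported by the Poincar\'e--Birkhoff--Witt isomorphism
to the space $\cA(\ast)$ of open Jacobi diagrams.
Univalent vertices are called {\it legs}.
The degree of a diagram is half its number of vertices,
so a connected diagram with $k$ legs and $\ell$ loops has degree $k+\ell-1$.
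A label $\sum c_n x^n$ on one side of an edge stands for the sum, over $n$,
of $c_n$ times the diagram with $n$ legs attached on that side.
Let $\Wheel(f)$ be a circle labeled by $f$.
Let $\Th(f_1,f_2,f_3)$ be the planar theta graph whose three edges
run from left to right and are labeled by $f_1,f_2,f_3$ on their upper sides.
Vertices are oriented counterclockwise.

Let $\Delta_K(t)$ be the Alexander polynomial,
with $\Delta_K(t^{-1})=\Delta_K(t)$ and $\Delta_K(1)=1$.
The {\it loop expansion} \cite{Kricker,GK} states that
\begin{align}
\log_\sqcup Z^\sigma(K) &=
\Wheel\Big( \frac12\log\frac{\sinh(x/2)}{x/2}-\frac12\log\Delta_K(e^x) \Big)
\notag\\*
&\quad+\sum_n \Th\Big( \frac{p_{n,1}(e^x)}{\Delta_K(e^x)},
\frac{p_{n,2}(e^x)}{\Delta_K(e^x)},\frac{p_{n,3}(e^x)}{\Delta_K(e^x)} \Big)
+\cdots \label{eq.loop}
\end{align}
for finitely many Laurent polynomials $p_{n,i}$ over $\Q$,
where the dots are connected diagrams with at least three loops.
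For a function $G(t_1,t_2,t_3)$ on $\{t_1t_2t_3=1\}$, we put
$$
\Sym G=\sum_{\{i,j,k\}=\{1,2,3\}}
\Big( G(t_i,t_j,t_k)+G(t_i^{-1},t_j^{-1},t_k^{-1}) \Big),
$$
and we call $G$ {\it symmetric} if it is invariant under these 12 substitutions.
In the normalization of \cite{Ohtsuki}, the {\it 2-loop polynomial} is
$$
\Theta_K(t_1,t_2,t_3)=\Sym\sum_n p_{n,1}(t_1)p_{n,2}(t_2)p_{n,3}(t_3).
$$
It is zero for the trivial knot.
Also $\Theta_K(1,1,1)=0$, because no diagram without legs occurs
in (\ref{eq.loop}).
It is convenient to keep the denominators, and work with
$$
F_K(t_1,t_2,t_3)=
\frac{\Theta_K(t_1,t_2,t_3)}{\Delta_K(t_1)\Delta_K(t_2)\Delta_K(t_3)}.
$$

Let $\fg=sl_3$, with the form $\langle X,Y\rangle=\tr(XY)$.
We identify its Cartan subalgebra and the dual with
$\fh=\{x\in\C^3 \mid x_1+x_2+x_3=0\}$, and put
$$
x_{ab}=x_a-x_b,\qquad t_{ab}=e^{x_{ab}},\qquad \rho=(1,0,-1).
$$
Sums over $w$ are over the Weyl group $S_3$.
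For $\lambda$ in the weight lattice $P\subset\fh$, we put
$$
s_\lambda=\frac{\sum_w \sgn(w)\,e^{w\lambda}}{\sum_w \sgn(w)\,e^{w\rho}},
\qquad
\theta_\lambda=e^{\hbar(|\lambda|^2-|\rho|^2)/2}.
$$
If $\lambda_1>\lambda_2>\lambda_3$, then by Weyl's formulas
$s_\lambda$ is the character of the irreducible module $V_\lambda$
of highest weight $\lambda-\rho$,
and $\dim V_\lambda=\frac12\lambda_{12}\lambda_{13}\lambda_{23}$.
These characters are a basis of the ring of virtual characters.
Let $\Psi^{(p)}$ be the endomorphism $e^\mu\mapsto e^{p\mu}$ of this ring.

The weight system of $\fg$ takes a diagram $D$ with $k$ legs
to an invariant element $W(D)\in S^k(\fg)$,
which we also regard as a polynomial function on $\fh$;
it takes disjoint unions to products.
The symmetrization of $W(D)$ is central in $U(\fg)$,
and acts on $V_\lambda$ by a scalar $c_D(\lambda)$.
Writing $Z^\sigma(K)=\sum_D z_D D$, we define the {\it $sl_3$ invariant} by
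\begin{equation}
\label{eq.J}
J_K(s_\lambda)=\frac12\lambda_{12}\lambda_{13}\lambda_{23}
\sum_D z_D\,\hbar^{\deg D}c_D(\lambda),
\end{equation}
and extend it linearly to virtual characters.
By the construction of the Kontsevich invariant
(\cite{LM}, \cite[Chapter XX]{Kassel}),
this is the invariant of $K$ colored by $V_\lambda$
in a ribbon category with the following properties.
The objects are the finite dimensional $\fg$-modules,
and the morphism spaces are ${\rm Hom}_\fg(V,V')[[\hbar]]$.
Modulo $\hbar$, the associator and the braiding are the usual ones.
The twist acts on $V_\lambda$ by $\theta_\lambda$.
For $c\in\Q$, we define a linear function $J_K^c$ on virtual characters by
$J_K^c(s_\lambda)=\theta_\lambda^c J_K(s_\lambda)$.
For an integer $c$, it is the invariant of $K$ with framing $c$.

Let $p>0$ and $q\ne0$ be coprime integers.\footnote{\small
Replacing $(p,q)$ by $(-p,-q)$ only reverses the orientation of the cable,
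and changes neither side of the formula of Theorem \ref{thm.cabling}.}
The {\it cable} $K^{(p,q)}$ is the curve of class
$p\cdot(\mbox{longitude})+q\cdot(\mbox{meridian})$
on the boundary of a tubular neighborhood of $K$.
The torus knot $T(p,q)$ is this cable of the trivial knot.

\begin{prop}[Rosso--Jones \cite{RJ}, Morton \cite{Morton}]
\label{prop.RJ}
$J^{pq}_{K^{(p,q)}}=J_K^{q/p}\circ\Psi^{(p)}$.
\end{prop}

\begin{proof}
Place $p$ parallel bands evenly on a cylinder,
and let $\gamma$ be the framed braid which rotates them by $2\pi/p$.
Inserting $\gamma^q$ into the $p$-parallel of $K$ gives $K^{(p,q)}$
with the framing induced by the torus, which is $pq$.
Color it by a module $V$ with character $s$,
and write $V^{\otimes p}=\bigoplus_\mu N_\mu\otimes V_\mu$.
Then $\gamma$ acts on each $N_\mu[[\hbar]]$, and
$$
J^{pq}_{K^{(p,q)}}(s)=\sum_\mu \tr(\gamma^q|N_\mu)\,J_K(s_\mu).
$$
Since $\gamma^p$ is the full twist of all the bands,
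it acts on $N_\mu[[\hbar]]$ by $\theta_\mu$.
Thus $\theta_\mu^{-q/p}\gamma^q$ has finite order there,
so its trace is a sum of roots of unity and does not depend on $\hbar$.
At $\hbar=0$ this operator is induced by a $p$-cycle $\sigma$
of the tensor factors.
Hence $\tr(\gamma^q|N_\mu)=\theta_\mu^{q/p}\tr(\sigma|N_\mu)$.
Finally, $\sum_\mu\tr(\sigma|N_\mu)\,s_\mu=\Psi^{(p)}s$,
because $\tr(\sigma\circ g^{\otimes p})=\tr(g^p)$ for any $g\in GL(V)$.
\end{proof}

\section{The $sl_3$ reduction of the 2-loop polynomial}

In this section, we read off the 2-loop polynomial from $J_K$,
as in \cite[Sections 5, 6]{Rozansky_2lp}.
We put
$$
\delta(x)=\prod_{a<b}2\sinh\frac{x_{ab}}2,\qquad
A_K(x)=\frac{\delta(x)}{\prod_{a<b}\Delta_K(t_{ab})}.
$$
For a rational function $G$ on $\{t_1t_2t_3=1\}$ which is regular at $(1,1,1)$,
we define a power series on $\fh$ by
$$
[G](x)=\sum_{a,b,c=1}^3 G(t_{ab},t_{bc},t_{ca}).
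$$

\begin{prop}
\label{prop.expansion}
There is a power series $I_K(x,\hbar)$ in $x\in\fh$ and $\hbar$ such that
$I_K(\hbar\lambda,\hbar)=2\hbar^3J_K(s_\lambda)$ for all $\lambda\in P$, and
$$
I_K(x,\hbar)=A_K(x)\Big(1+\frac{\hbar}6\,[F_K](x)\Big)+O(\hbar^2).
$$
\end{prop}

\begin{proof}
Let $D$ have $k$ legs.
By Harish-Chandra's theorem \cite[\S23]{Humphreys},
$c_D$ is an $S_3$-invariant polynomial of degree at most $k$,
whose part of degree $k$ is $W(D)$.
In particular, both sides of (\ref{eq.J}) are alternating in $\lambda$,
so (\ref{eq.J}) holds on all of $P$.
Passing to the dual module replaces $\lambda$ by a permutation of $-\lambda$,
and multiplies the scalar by $(-1)^k$.
So $c_D$ has no part of degree $k-1$, and
$$
\hbar^{\deg D}c_D(x/\hbar)=\hbar^{\deg D-k}\big(W(D)(x)+O(\hbar^2)\big).
$$
Here $\deg D-k$ is the sum of $\ell-1\ge0$ over the components of $D$.
Therefore
\begin{align*}
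I_K(x,\hbar)&:=x_{12}x_{13}x_{23}\sum_D z_D\,\hbar^{\deg D}c_D(x/\hbar)\\*
&\phantom{:}=x_{12}x_{13}x_{23}\;e^{W_1}(1+\hbar W_2)+O(\hbar^2),
\end{align*}
where $W_\ell$ is the value of $W$ on the $\ell$-loop part of (\ref{eq.loop}).

It remains to find $W_1$ and $W_2$.
A leg acts on its edge by $\ad x$,
which multiplies the matrix unit $E_{ab}$ by $x_{ab}$.
For an even series $f$ with $f(0)=0$, the value of $\Wheel(f)$ is therefore
$\tr f(\ad x)=2\sum_{a<b}f(x_{ab})$.
This gives $x_{12}x_{13}x_{23}\,e^{W_1}=A_K(x)$.

A theta graph may be evaluated in $gl_3$, whose center does not contribute.
Its two vertices order the three edges oppositely,
so they carry the tensors $T-T'$ and $T'-T$, where
$$
T=\sum_{a,b,c}E_{ab}\otimes E_{bc}\otimes E_{ca},\qquad
T'=\sum_{a,b,c}E_{ba}\otimes E_{cb}\otimes E_{ac}.
$$
Let the labels be $r_i(e^x)$.
Put $G=r_1(t_1)r_2(t_2)r_3(t_3)$ and $\bar G=G(t_1^{-1},t_2^{-1},t_3^{-1})$.
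Contracting $T$ with $T'$ through the labeled edges,
in the two orders, gives $[G]$ and $[\bar G]$.
In the contraction of $T$ with $T$, or of $T'$ with $T'$,
only $a=b=c$ survives, giving $3G(1,1,1)$.
By Lemma \ref{lem.bracket}(1) below, the value of the graph is
$$
[G]+[\bar G]-6G(1,1,1)=\frac16[\Sym G]-\frac12(\Sym G)(1,1,1).
$$
Summing over $n$ in (\ref{eq.loop}) and using $F_K(1,1,1)=0$,
we get $W_2=\frac16[F_K]$.
\end{proof}

\begin{lem}
\label{lem.bracket}
{\rm (1)} $[\Sym G]=6[G]+6[\bar G]$,
where $\bar G=G(t_1^{-1},t_2^{-1},t_3^{-1})$.

{\rm (2)} If $G$ is symmetric and $[G]=0$, then $G=0$.
\end{lem}

\begin{proof}
(1) Permuting the names of $a,b,c$, we see that $[G]$ is unchanged
when the variables of $G$ are permuted cyclically,
or when two are exchanged and all are inverted.
So six terms of $\Sym G$ give $[G]$, and the other six give $[\bar G]$.

(2) For symmetric $G$,
$$
[G]=6G(t_{12},t_{23},t_{31})+6\sum_{a<b}G(t_{ab},t_{ab}^{-1},1)+3G(1,1,1).
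$$
Putting $x=0$ gives $G(1,1,1)=0$.
Then putting $x_2=x_3$ gives $G(t,t^{-1},1)=0$.
Only the first term is left, so $G=0$.
\end{proof}

\section{The cabling formula for the 2-loop polynomial}

In this section, we derive the six-term identity and expand it.
We abbreviate $T(p,q)$ to $T$, and we recall from \cite{Lickorish} that
$$
\Delta_{K^{(p,q)}}(t)=\Delta_T(t)\Delta_K(t^p),\qquad
\Delta_T(t)=\frac{(t^{pq/2}-t^{-pq/2})(t^{1/2}-t^{-1/2})}
{(t^{p/2}-t^{-p/2})(t^{q/2}-t^{-q/2})}.
$$
As in \cite{Ohtsuki}, we put
$$
\phi_{p,q}(t)=\frac{t^p+1}{t^p-1}-q\,\frac{t^{pq}+1}{t^{pq}-1},
\qquad\mbox{that is,}\quad
\phi_{p,q}(e^u)=\coth\frac{pu}2-q\coth\frac{pqu}2 .
$$
This function changes sign under $t\mapsto t^{-1}$,
and it is regular and zero at $t=1$.

\begin{thm}
\label{thm.cabling}
For every knot $K$,
\begin{align*}
&\Theta_{K^{(p,q)}}(t_1,t_2,t_3)=
\Theta_T(t_1,t_2,t_3)\prod_{i=1}^3\Delta_K(t_i^p)
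+\Theta_K(t_1^p,t_2^p,t_3^p)\prod_{i=1}^3\Delta_T(t_i)\\*
&\qquad+\frac12\Delta_T(t_1)\Delta_T(t_2)\Delta_T(t_3)
\!\!\!\sum_{\{i,j,k\}=\{1,2,3\}}\!\!\!
t_i^p\Delta'_K(t_i^p)\,\phi_{q,p}(t_j)\,\Delta_K(t_j^p)\Delta_K(t_k^p).
\end{align*}
\end{thm}

\begin{rem}
\label{rem.factors}
Theorem 3.1 in the arXiv version of \cite{Ohtsuki}
omits the two products in the first line.\footnote{\small
We have not compared it with the journal version.}
They are needed because the terms which add up in $\log_\sqcup Z^\sigma$
are the fractions $F_K$, and not their numerators.
For example, let $K=T=T(2,3)$.
Then $\Delta_T(t)=t-1+t^{-1}$, and Theorem \ref{thm.torus} below gives
$\Theta_T(t,t^{-1},1)=(t+t^{-1})(t-2+t^{-1})$.
Omitting the products changes the value at $(t,t^{-1},1)$
by a Laurent polynomial with leading term $2t^6$,
so the formula without them fails for this knot.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm.cabling}]
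Put $K'=K^{(p,q)}$.
For $\lambda\in P$, consider the orbit sum $m_\lambda=\sum_w e^{w\lambda}$.
We have
$$
\Psi^{(p)}m_\lambda=m_{p\lambda},\qquad
m_\lambda=\sum_w\sgn(w)\,s_{\lambda+w\rho};
$$
the second formula is seen on multiplying by $\sum_w\sgn(w)e^{w\rho}$.
Since $|\lambda+w\rho|^2-|\rho|^2=|\lambda|^2+2\langle\lambda,w\rho\rangle$,
it gives
$$
J_K^c(m_\lambda)=e^{c\hbar|\lambda|^2/2}\sum_w\sgn(w)\,
e^{c\hbar\langle\lambda,w\rho\rangle}J_K(s_{\lambda+w\rho}).
$$
By Proposition \ref{prop.RJ},
$J_{K'}^{pq}(m_\lambda)=J_K^{q/p}(m_{p\lambda})$.
Both sides have the prefactor $e^{pq\hbar|\lambda|^2/2}$.
Canceling it, we obtain the {\it six-term identity}
\begin{equation}
\label{eq.six}
\sum_w\sgn(w)\,e^{pq\langle x,w\rho\rangle}I_{K'}(x+\hbar w\rho,\hbar)
=\sum_w\sgn(w)\,e^{q\langle x,w\rho\rangle}I_K(px+\hbar w\rho,\hbar)
\end{equation}
for $x=\hbar\lambda$.
It then holds as an identity of power series in $x$ and $\hbar$,
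since each homogeneous part of the difference is a polynomial
which vanishes at $(\lambda,1)$ for all $\lambda\in P$.

We expand (\ref{eq.six}) to first order in $\hbar$.
Put $L=\nabla\delta/\delta$ and $M_K=\nabla A_K/A_K$.
The Weyl denominator formula and its gradient are
$$
\sum_w\sgn(w)\,e^{\langle y,w\rho\rangle}=\delta(y),\qquad
\sum_w\sgn(w)\,e^{\langle y,w\rho\rangle}\,w\rho=\delta(y)L(y).
$$
So, by Proposition \ref{prop.expansion} and Taylor's formula,
\begin{align*}
&\sum_w\sgn(w)\,e^{\langle y,w\rho\rangle}I_K(z+\hbar w\rho,\hbar)\\*
&\qquad=\delta(y)A_K(z)
\Big(1+\frac\hbar6[F_K](z)+\hbar\big\langle L(y),M_K(z)\big\rangle\Big)
+O(\hbar^2).
\end{align*}
The terms of order $0$ in (\ref{eq.six}) say that
$\delta(pqx)A_{K'}(x)=\delta(qx)A_K(px)$,
whose logarithmic gradient is
$$
M_{K'}(x)=p\,M_K(px)+q\,L(qx)-pq\,L(pqx).
$$
Hence the terms of order $1$ say that
\begin{align}
\frac16[F_{K'}](x)-\frac16[F_K](px)
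&=\big\langle L(qx),M_K(px)\big\rangle
-\big\langle L(pqx),M_{K'}(x)\big\rangle\notag\\*
&=\big\langle L(qx)-p\,L(pqx),\ M_K(px)-q\,L(pqx)\big\rangle.
\label{eq.first}
\end{align}

The $a$th coordinate of $L(x)$ is $\frac12\sum_{b\ne a}\coth(x_{ab}/2)$,
and that of $M_K(x)$ is obtained by subtracting
$\sum_{b\ne a}t_{ab}\Delta'_K(t_{ab})/\Delta_K(t_{ab})$ from it.
So the two vectors in the last line of (\ref{eq.first}) have $a$th coordinates
$$
\frac12\sum_b\phi_{q,p}(t_{ab})\quad\mbox{and}\quad\frac12\sum_c\eta(t_{ac}),
\qquad\mbox{where}\quad
\eta(t)=\phi_{p,q}(t)-\frac{2t^p\Delta'_K(t^p)}{\Delta_K(t^p)}.
$$
The terms $b=a$ and $c=a$ may be included, as they are zero.
Since $\eta(t^{-1})=-\eta(t)$, the inner product is $-\frac14[G]$
for $G=\phi_{q,p}(t_1)\eta(t_3)$.
As $\bar G=G$, this equals $-\frac1{48}[\Sym G]$ by Lemma \ref{lem.bracket}(1).
By Lemma \ref{lem.bracket}(2) we may remove the brackets from (\ref{eq.first}),
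and we get
\begin{equation}
\label{eq.F}
F_{K'}(t_1,t_2,t_3)=F_K(t_1^p,t_2^p,t_3^p)
-\frac14\sum_{\{i,j,k\}=\{1,2,3\}}\eta(t_i)\,\phi_{q,p}(t_j).
\end{equation}
For the trivial knot this reads
\begin{equation}
\label{eq.FT}
F_T(t_1,t_2,t_3)=-\frac14\sum_{\{i,j,k\}=\{1,2,3\}}
\phi_{p,q}(t_i)\,\phi_{q,p}(t_j).
\end{equation}
Substituting (\ref{eq.FT}) into (\ref{eq.F}) and multiplying by
$\prod_i\Delta_T(t_i)\Delta_K(t_i^p)$ proves the theorem.
\end{proof}

Putting $(t_1,t_2,t_3)=(t,t^{-1},1)$ gives the formula for
the {\it reduced 2-loop polynomial}
$\hat\Theta_K(t)=\Theta_K(t,t^{-1},1)/(t^{1/2}-t^{-1/2})^2$.
We write $\psi_{p,q}=\Delta_T\,\phi_{p,q}$ and $\psi_{q,p}=\Delta_T\,\phi_{q,p}$.

\begin{cor}
For every knot $K$,
\begin{align*}
\hat\Theta_{K^{(p,q)}}(t)&=\Delta_K(t^p)^2\,\hat\Theta_T(t)
+\frac{(t^{p/2}-t^{-p/2})^2}{(t^{1/2}-t^{-1/2})^2}\,
\Delta_T(t)^2\,\hat\Theta_K(t^p)\\*
&\quad-\frac{t^p\Delta'_K(t^p)\Delta_K(t^p)\Delta_T(t)\psi_{q,p}(t)}
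{(t^{1/2}-t^{-1/2})^2}.
\end{align*}
\end{cor}

\section{The 2-loop polynomial of a torus knot}

In this section, we recover Theorem 2.1 of \cite{Ohtsuki},
with its assertions on the coefficients and the degree.
None of this is used above.

\begin{thm}
\label{thm.torus}
For coprime $p,q\ge2$ and $T=T(p,q)$,
$$
\Theta_T(t_1,t_2,t_3)=-\frac14\sum_{\{i,j,k\}=\{1,2,3\}}
\psi_{p,q}(t_i)\,\psi_{q,p}(t_j)\,\Delta_T(t_k).
$$
Its coefficients are integers, and
$\Theta_T(t_1,t_2,t_1^{-1}t_2^{-1})$ has degree $(p-1)(q-1)$ in $t_1$.
\end{thm}

\begin{proof}
The formula is (\ref{eq.FT}).
It is symmetric in $p$ and $q$, so we may assume that $p$ is odd.
Write it as
\begin{equation}
\label{eq.halves}
F_T=-\sum_{j=1}^3\frac{\phi_{q,p}(t_j)}2\cdot
\frac{\phi_{p,q}(t_i)+\phi_{p,q}(t_k)}2,
\end{equation}
where $i,k$ are the two indices other than $j$.
Since
$$
\phi_{p,q}(t)=1-q+\frac2{t^p-1}-\frac{2q}{t^{pq}-1},
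$$
and similarly for $\phi_{q,p}$, each factor in (\ref{eq.halves})
is an integral Laurent polynomial
divided by a product of the primitive polynomials $t_n^{pq}-1$.
As $\Theta_T$ is a Laurent polynomial over $\Q$,
Gauss's lemma shows that it is integral.

Now fix a generic $t_2$, and let $t_1\to\infty$, so that $t_3\to0$.
Then $\phi_{p,q}(t_1)\to1-q$ and $\phi_{p,q}(t_3)\to q-1$,
and similarly for $\phi_{q,p}$.
In (\ref{eq.halves}) the terms involving $t_2$ cancel in the limit,
and $F_T\to(p-1)(q-1)/2\ne0$.
So $\Theta_T$ has the same degree in $t_1$ as
$\Delta_T(t_1)\Delta_T(t_1^{-1}t_2^{-1})$, which is $(p-1)(q-1)$.
\end{proof}

\end{document}
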